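# Local cohomology of modules of covariants for arbitrary representations

Claude

*Autonomous unpublished manuscript*

## Contents

Introduction

1. Weight arrangements.
2. The sheaves $K_F$.
3. Traces.
4. The null cone.
5. Characters.
6. Proofs.

## Introduction

**0.1.** Let $G$ be a connected reductive group over $\mathbf C$ and let $V$ be a $G$-module of dimension $n$. Put $S=\mathbf C[V]$, $R=S^G$, $d=\dim R$. Let $\mathfrak m$ be the graded maximal ideal of $R$ and let $N\subset V$ be the null cone. A finite dimensional $G$-module $U$ gives the module of covariants $M(U)=(U\otimes S)^G$. Since $N$ is the zero set of $\mathfrak m$, we have
$$H^i_{\mathfrak m}(M(U))=(U\otimes H^i_N(S))^G.\tag{a}$$

The ring $R$ is Cohen–Macaulay [HR], but $M(U)$ often is not. The problem of deciding when it is, and more generally of computing (a), goes back to Stanley [St1], who treated tori in [St2]. Van den Bergh gave a sufficient condition for general $G$ in [V1] and treated $SL_2$ in [V2]; see also Brion [Br]. The null cone defined by maximal minors is studied in [RWW].

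The closest earlier result is in [V3]. There (a) is computed under a technical hypothesis on $V$, which requires certain maps $G\times^PV'\to GV'$, with $V'$ a $P$-stable subspace, to be birational and small. The composition factors of the $\mathcal D$-modules $H^i_N(S)$ are then intersection cohomology modules with constant coefficients. This is false for general $V$ (see 1.6). In this paper we compute (a) with no hypothesis on $G$, $V$ or $U$.

**0.2.** Fix a maximal torus $T$ in a Borel subgroup $B$. Let $\Phi$ be the set of roots and $\Psi$ the multiset of weights of $V$. Let $Y=X_*(T)\otimes\mathbf R$ and let $Y^+$ be the closed dominant cone. The hyperplanes
$$\alpha=0\quad(\alpha\in\Phi),\qquad \psi=1\quad(\psi\in\Psi,\ \psi\ne0)\tag{a}$$
cut $Y^+$ into finitely many *faces*. The open ones are called *chambers*.

For a chamber $C$ we set
$$X_C(U)=\mathrm{CT}\Big[\mathrm{ch}(U)\prod_{\alpha\in\Phi}(1-e^\alpha)\prod_{\psi>1\text{ on }C}\ \sum_{k\ge0}t^ke^{-k\psi}\prod_{\psi<1\text{ on }C}\ \sum_{k\ge1}t^{-k}e^{k\psi}\Big],$$
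where CT is the coefficient of $e^0$. For $y\in C$ the linear form $t^re^\mu\mapsto r+\mu(y)$ is negative on the ratio of each geometric series above. Hence each coefficient of $X_C(U)$ is a finite sum. It is an alternating sum of values of a vector partition function.

**Theorem 0.3.** *There are rational numbers $c_{i,C}$, defined in 1.5 in terms of $\Phi$ and $\Psi$ alone, such that for every $i$ and every $U$,*
$$\sum_{r\in\mathbf Z}\dim H^i_{\mathfrak m}(M(U))_r\,t^r=\sum_Cc_{i,C}X_C(U).$$
*In particular, $M(U)$ is Cohen–Macaulay (or zero) if and only if $\sum_C\sum_{i<d}c_{i,C}X_C(U)=0$.*

**0.4.** The numbers $c_{i,C}$ come from an explicit algebra $A$ of operators on polynomials. Up to shift, $A$ has finitely many simple graded modules $L_b$ $(b\in\mathbf B)$. Each $L_b$ defines a system of coefficients on the faces of $Y^+$, with graded cohomology groups $H^k(L_b)$.

For a graded $G$-module $\mathcal M$ we write $h(\mathcal M,U)=\sum_r\dim(U\otimes\mathcal M_r)^Gt^r$.

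**Theorem 0.5.** *There are pairwise non-isomorphic simple equivariant $\mathcal D_V$-modules $\mathcal L_b$ $(b\in\mathbf B)$ with the following properties.*

(a) *Every composition factor of $H^i_N(S)$ is some $\mathcal L_b$, and*
$$[H^i_N(S):\mathcal L_b]=\sum_k\dim H^k(L_b)_{n-i-k}.$$

(b) *For each $U$, the series $h(\mathcal L_b,U)$ form the unique solution of the linear system, indexed by the chambers $C$,*
$$\sum_b\sigma_{C,b}\,h(\mathcal L_b,U)=X_C(U),$$
*where $\sigma_{C,b}$ is the signed dimension defined in 1.5.*

The computation of the $c_{i,C}$ is a finite problem in linear algebra, done once for $V$ and valid for all $U$. We do not obtain a closed expression for these numbers.

**0.6.** The same proof applies to other supports. Let $\Omega\subset Y$ be a nonempty closed convex set stable under the Weyl group. With the notation of 1.1, let $N_\Omega$ be the union of the sets $GV_F$ over the faces $F$ meeting $\Omega$. By the Hilbert–Mumford criterion, $N_Y=N$. Balls $\Omega$ give closed unions of the strata of [He].

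**Theorem 0.7.** *Statement 0.5(a) holds for $N_\Omega$ if $H^k(L_b)$ is formed using only the faces meeting $\Omega$.*

**0.8.** Resolving $N$ by homogeneous vector bundles, and using weights to make the resulting spectral sequence degenerate, is Van den Bergh's method [V3]. Characters of $\mathcal D$-modules are obtained from Euler characteristics in [V3] and [Ra].

When $V$ is the degree one part of a cyclically graded Lie algebra, the hyperplanes 0.2(a) and the sheaves attached to their chambers occur in the work of Lusztig and Yun. In that case the classes of these sheaves are known to span the relevant Grothendieck group after extension of scalars; see [LY, 3.7, A.1]. Descriptions of Ext algebras like that in §2 appear in [VV], [Sa], [We].

The main new step is Proposition 3.1, which gives the spanning property for every representation and hence the uniqueness in 0.5(b). It is analogous to the linear independence of formal characters in [EM] and [KL]. Its proof moves a point towards the fixed space of a Weyl group element, a device of He and Nie [HN]. It is essential here that the hyperplanes $\psi=1$ miss the origin.

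**0.9. Notation.** Let $W$ be the Weyl group and let $\Lambda=\mathrm{Sym}(X^*(T)\otimes\mathbf C)$, with $X^*(T)$ in degree $2$. The roots of $B$ are the positive ones. Sheaves have complex coefficients, direct images are derived, and ${}^pH^j$ denotes perverse cohomology. All $\mathcal D_V$-modules that occur are graded by the Euler operator.

## 1. Weight arrangements

**1.1.** This section defines the objects in the theorems using only $\Phi$ and $\Psi$.

For $y\in Y$, let $\Psi_y$ be the multiset of weights with $\psi(y)\ge1$ and let $V_y$ be the sum of the corresponding weight spaces. It is stable under the parabolic subgroup $P_y\supset T$ whose roots are the $\alpha$ with $\alpha(y)\ge0$. Let $W_y$ be the stabilizer of $y$ in $W$. These objects are constant on each face $F$, so we write $\Psi_F,V_F,P_F,W_F$. Put
$$d_F=\#\Psi_F+\#\{\alpha\in\Phi;\ \alpha<0\text{ on }F\}.$$
We write $F\le F'$ if $F$ lies in the closure of $F'$. Then $V_F\supset V_{F'}$ and $P_F\supset P_{F'}$.

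(a) *For each face $F$ there is a chamber $C\ge F$ with $V_C=V_F$.*

Indeed, take the chamber of $(1+\epsilon)y+\epsilon^2y'$, where $y\in F$, $y'$ is regular dominant and $\epsilon>0$ is small.

**1.2.** Let $\mathbf P=\bigoplus_F\Lambda^{W_F}$ and let $e_F$ be the projection onto the summand indexed by $F$. For $F\le F'$ let $r_{F'F}:\Lambda^{W_F}\to\Lambda^{W_{F'}}$ be the inclusion. Define $g_{FF'}:\Lambda^{W_{F'}}\to\Lambda^{W_F}$ by
$$g_{FF'}(f)=\sum_{w\in W_F/W_{F'}}w\left(f\,\frac{\prod_{\psi\in\Psi_F-\Psi_{F'}}\psi}{\prod_{\alpha=0\text{ on }F,\ \alpha<0\text{ on }F'}\alpha}\right).$$
Let $A\subset\mathrm{End}(\mathbf P)$ be the algebra generated by these operators and by the multiplications $\Lambda^{W_F}e_F$. It is graded by the degree of operators, and $A_j=0$ for $j$ odd.

**1.3.** For an $A$-module $L$ put $L(F)=e_FL$. The following statements are proved in 2.5 and 3.1.

(a) *Up to shift, $A$ has finitely many simple graded modules, all finite dimensional. Each has a unique shift such that $\dim L(F)_j=\dim L(F)_{2d_F-j}$ for all $F,j$.*

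We denote the modules so normalized by $L_b$, $b\in\mathbf B$.

(b) *The vectors $(\dim L_b(C))_C$, where $C$ runs over the chambers, are linearly independent.*

The $L_b$ can be found by linear algebra. The spaces $A_j$ are finite dimensional and have explicit spanning sets (2.4). Let $J_j$ consist of the $x\in A_j$ such that left multiplication by $xx'$ on $A_0$ has trace $0$ for all $x'\in A_{-j}$. Then:

(c) *$\bigoplus_jA_j/J_j=\bigoplus_b\mathrm{End}(L_b)$, and only degrees $|j|\le2\max_Fd_F$ contribute.*

**1.4.** Consider the complex of graded vector spaces whose $k$-th term is
$$\bigoplus_{F_0<\dots<F_k}L_b(F_k).$$
Its differential sends a $(k-1)$-cochain $\phi$ to the cochain
$$(F_0,\dots,F_k)\mapsto\sum_{s=0}^{k-1}(-1)^s\phi(F_0,\dots,\widehat{F_s},\dots,F_k)+(-1)^kr_{F_kF_{k-1}}\phi(F_0,\dots,F_{k-1}).$$
Let $H^k(L_b)$ be its cohomology. We set
$$m_{i,b}=\sum_k\dim H^k(L_b)_{n-i-k}.$$

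**1.5.** Put
$$\sigma_{C,b}=\sum_j(-1)^{j+\#\Psi_C}\dim L_b(C)_j.$$
Since $A$ is evenly graded, each $L_b$ lives in degrees of a single parity. So by 1.3(b) there are rational numbers $z_{b,C}$ with $\sum_Cz_{b,C}\sigma_{C,b'}=\delta_{bb'}$. We choose such numbers and set
$$c_{i,C}=\sum_bm_{i,b}z_{b,C}.$$

**1.6. Examples.** We use the geometric description of $L_b$ given in 2.5.

If $G$ is a torus, $\mathbf B$ is the set of chambers. For $b=C$, the space $L_b(F)$ is a line in degree $\dim V_C$ if $V_F=V_C$, and is zero otherwise. Hence $H^k(L_b)=H^k(\bar D,\bar D-D)$, where $D=\{y;\ V_y=V_C\}$. This is a formula of the kind found in [St2].

Now let $G=SL_2\times\mathbf C^*$ and $V=Q\oplus\mathbf C\oplus(\mathbf C^2)^m$, where $m\ge2$ and $Q$ is the space of binary quadratic forms. Let $\mathbf C^*$ act on the three summands with weights $1,1,-1$. Then $n=2m+4$ and $d=2m$.

There are nine chambers $C_{pq}$. Here $p=\dim(V_C\cap Q)$, and $q$ is the dimension of the intersection of $V_C$ with each $\mathbf C^2$. Each graded piece of each $L_b$ is a constant system of rank one on a partly open polygon $D$, and contributes $H^k(\bar D,\bar D-D)$. Five contributions are nonzero.

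| support and local system of $\mathcal L_b$ | degree | $k$ | $i$ |
|---|---|---|---|
| $GV_{C_{12}}$, constant | $2m+2$ | $0$ | $2$ |
| $GV_{C_{21}}$, constant | $m+4$ | $0$ | $m$ |
| $GV_{C_{11}}$, constant | $m+2$ | $1$ | $m+1$ |
| $Q\oplus\mathbf C$, square root of the discriminant | $4$ | $1$ | $2m-1$ |
| $\{0\}$ | $2$ | $2$ | $2m$ |

Thus a non-constant local system occurs below the top degree. For the corresponding module, 0.5(b) gives $h(\mathcal L_b,U)=-X_{C_{20}}(U)-\frac12X_{C_{30}}(U)$.

## 2. The sheaves $K_F$

**2.1.** For a face $F$ let $E_F=G\times^{P_F}V_F$, a smooth variety of dimension $d_F$. Let $\pi_F:E_F\to V$ be the action map, which is projective, and let $K_F=\pi_{F*}\mathbf C$. In the $G$-equivariant derived category we form
$$A'=\bigoplus_{F,F'}\mathrm{Hom}^*(K_{F'},K_F).$$
This algebra acts on $\bigoplus_FH^*_G(E_F)=\mathbf P$.

For $F\le F'$ there is a proper map $E_{F'}\to E_F$ over $V$. Its pullback and Gysin morphisms act on $\mathbf P$ as $r_{F'F}$ and $g_{FF'}$. Cup products give the operators $\Lambda^{W_F}e_F$. So the image of $A'$ contains $A$.

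**2.2.** Call $y\in Y$ *general* if it lies on none of the hyperplanes 0.2(a). For general $y,y'$, let $\ell(y,y')$ be the number of root hyperplanes separating them, and put
$$\kappa(y,y')=\frac{\prod_{\psi(y)>1>\psi(y')}\psi}{\prod_{\alpha(y)>0>\alpha(y')}\alpha}.$$

Let $C,C'$ be chambers and let $y\in C$, $y'\in C'$. We show:

(a) *$\mathrm{Hom}^*(K_{C'},K_C)$ is a free left $\Lambda$-module with a basis indexed by $W$. The basis element indexed by $w$ acts on $\Lambda$ as $\kappa(y,wy')w+\sum_{u<w}f_uu$, with $f_u\in\mathrm{Frac}\,\Lambda$.*

This space is the equivariant Borel–Moore homology of $Z=E_C\times_VE_{C'}$, acting by convolution [CG, 8.6]. The relative position of the two flags partitions $Z$ into the pieces
$$Z_w=G\times^{B\cap wBw^{-1}}(V_y\cap V_{wy'}).$$
The homology of each piece is even and free of rank one over $\Lambda$. Hence the classes $[\bar Z_w]$ form a basis.

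The $T$-fixed points of $\bar Z_w$ above the base point of $E_C$ have the form $(B,uB,0)$ with $u\le w$. The one with $u=w$ is a smooth point. In the localization formula it contributes the quotient of the Euler classes of $V_y/(V_y\cap V_{wy'})$ and $\mathfrak b/(\mathfrak b\cap w\mathfrak b)$. This quotient is $\kappa(y,wy')$, and (a) follows.

In particular, $\mathrm{Hom}^*(K_{C'},K_C)$ embeds in $\mathrm{Frac}\,\Lambda\rtimes W$.

**2.3.** Let $y,y'$ be arbitrary general points. There are unique $w,w'\in W$ and chambers $C,C'$ with $y\in wC$, $y'\in w'C'$. We set
$$\mathcal H(y,y')=w\,\mathrm{Hom}^*(K_{C'},K_C)\,w'^{-1}\subset\mathrm{Frac}\,\Lambda\rtimes W.$$
Then $\mathcal H(y,y')\mathcal H(y',y'')\subset\mathcal H(y,y'')$, and $u\in\mathcal H(uy,y)$ for all $u\in W$.

In an element $\sum f_uu$ of $\mathcal H(y,y')$, a nonzero term $f_uu$ is said to have *length* $\ell(y,uy')$. The triangle inequality and the $W$-invariance of $\ell$ give:

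(a) *A product of terms of lengths $k$ and $k'$ has length at most $k+k'$.*

An element of $\mathcal H(y,y')$ is called *straight* if it is the sum of $\kappa(y,y')\cdot1$ and of terms of length $<\ell(y,y')$. A segment crosses each hyperplane at most once, so $\ell$ is additive and $\kappa$ is multiplicative along it. Hence:

(b) *If $y'$ lies on the segment $[y,y'']$, a product of straight elements of $\mathcal H(y,y')$ and $\mathcal H(y',y'')$ is straight.*

The triangularity in 2.2(a) gives:

(c) *Choose a straight element $a_u\in\mathcal H(y,uy')$ for each $u\in W$. The elements $a_uu$ form a $\Lambda$-basis of $\mathcal H(y,y')$. Those with $\ell(y,uy')\le k$ span the submodule of elements all of whose terms have length at most $k$.*

**2.4.** We show:

(a) *The action on $\mathbf P$ is an isomorphism $A'\to A$.*

Suppose first that $y,y'$ are separated by exactly one hyperplane of 0.2(a). If it is a weight hyperplane, $\kappa(y,y')\cdot1$ is a straight element. If it is a root hyperplane, with $\alpha(y)>0>\alpha(y')$, the Demazure operator $\alpha^{-1}(1-s_\alpha)$ is a straight element. After transport to $Y^+$, each of these is, up to sign, a composition $r_{CF}g_{FC'}$, where $F$ is the wall being crossed.

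For arbitrary general $y,y'$, move the two points slightly so that the segment between them crosses the hyperplanes one at a time. By 2.3(b), the product of the corresponding elementary operators is straight. By 2.3(c), $\mathrm{Hom}^*(K_{C'},K_C)$ maps isomorphically onto $e_CAe_{C'}$.

Now let $F$ be any face and choose $C$ as in 1.1(a). Then $E_C\to E_F$ is a bundle with fibre $P_F/B$, so there is $f\in\Lambda$ with $g_{FC}(f)=1$. The projection formula gives
$$g_{FC}\,f\,r_{CF}=\mathrm{id}_{K_F}.\tag{b}$$
This reduces (a) to the case of chambers, which we have treated.

**2.5.** By the decomposition theorem [BBD],
$$K_F\cong\bigoplus_{b,j}L_b(F)_j\otimes I_b[-j],\qquad L_b(F)_j=\mathrm{Hom}(I_b,{}^pH^jK_F),$$
where $I_b$ runs over the finitely many simple perverse sheaves that occur. Put $L_b=\bigoplus_FL_b(F)$.

By 2.4(a), $A$ is graded Morita equivalent to $\bigoplus_{b,b'}\mathrm{Ext}_G^*(I_b,I_{b'})$. The latter algebra is non-negatively graded, and its degree zero part is a product of copies of $\mathbf C$. So the $L_b$ are the simple graded $A$-modules up to shift, and

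(a) *$A\to\bigoplus_b\mathrm{End}(L_b)$ is surjective.*

The relative hard Lefschetz theorem gives the symmetry in 1.3(a), and this symmetry determines the shift. This proves 1.3(a).

The kernel of (a) in degree $0$ is the radical of $A_0$. Hence $x\in A_j$ lies in the kernel exactly when the right ideal $xA_{-j}$ of $A_0$ lies in this radical, that is, when $x\in J_j$. Since ${}^pH^jK_F=0$ unless $0\le j\le2d_F$, we obtain 1.3(c).

## 3. Traces

**Proposition 3.1.** *Let $\lambda_b\in\mathbf C$ be such that $\sum_b\lambda_b\dim L_b(C)=0$ for every chamber $C$. Then all $\lambda_b$ are zero.*

**3.2.** Put $\tau(x)=\sum_b\lambda_b\,\mathrm{tr}(x,L_b)$. This is a trace on $A$. It vanishes on each $e_C$ and on homogeneous elements of nonzero degree. By 2.5(a) it is enough to prove that $\tau=0$. By 2.4(b) it is enough to do so on each $e_CAe_C$.

We transport $\tau$ to the algebras $\mathcal H(y,y)$ by the conjugation in 2.3. Then $\tau(xx')=\tau(x'x)$ for $x\in\mathcal H(y,y')$ and $x'\in\mathcal H(y',y)$. We prove the following by induction on $k$.

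(a) *For every general $y$, $\tau$ vanishes on the elements of $\mathcal H(y,y)$ all of whose terms have length $<k$.*

For $k=0$ there is nothing to prove. Assume (a) for $k$, and fix $w\in W$. Let $\mathcal X(y)$ be the set of $x\in\mathcal H(y,y)$ whose $w$-term, if present, has length $\le k$, and whose other terms have length $<k$. By 2.3(c), it suffices to show that $\tau$ vanishes on each $\mathcal X(y)$.

**3.3.** We show:

(a) *Let $y_1$ be a general point of $[y,wy]$. For each $x\in\mathcal X(y)$ there is $x_1\in\mathcal X(y_1)$ with $\tau(x)=\tau(x_1)$.*

If $\ell(y,wy)\ne k$, all terms of $x$ have length $<k$. Then $\tau(x)=0$ and we take $x_1=0$.

Assume that $\ell(y,wy)=k$. Choose straight elements $a\in\mathcal H(y,y_1)$ and $a'\in\mathcal H(y_1,wy)$. By 2.3(b), 2.3(c) and the induction hypothesis, there is $f\in\Lambda$ with $\tau(x)=\tau(faa'w)$. Put
$$x_1=a'wfa\in\mathcal H(y_1,y_1).$$
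Then $\tau(x_1)=\tau(x)$. By 2.3(a), each product of terms contributing to $x_1$ has length at most $\ell(y_1,wy)+\ell(y,y_1)=k$. Equality is possible only for the product of the leading terms, which is a multiple of $w$. So $x_1\in\mathcal X(y_1)$, and (a) is proved.

**3.4.** The linear map $\theta=(2+w)/3$ of $Y$ is invertible, and $\theta y$ lies on $[y,wy]$. As $w$ has finite order, $\theta^r$ converges to the projection $p$ onto the fixed space $Y^w$.

The space $Y^w$ contains $0$, so it is contained in no hyperplane $\psi=1$. A small change of $y$ does not affect $\mathcal X(y)$. We may therefore assume that all points $\theta^ry$ are general and that $y_0=p(y)$ lies on no hyperplane $\psi=1$.

Choose a $W_{y_0}$-stable ball around $y_0$ which meets only those hyperplanes of 0.2(a) that contain $y_0$. All of these are root hyperplanes. Applying 3.3(a) repeatedly, we may assume that $y$ lies in this ball.

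Let $\mathcal N=\mathrm{End}_{\Lambda^{W_{y_0}}}(\Lambda)$ be the nil-Hecke algebra of $W_{y_0}$. It is generated by $\Lambda$ and by the Demazure operators of the walls through $y_0$ of the Weyl chamber of $y$. So $\mathcal N\subset\mathcal H(y,y)$.

The construction in 2.4 gives a straight element $a\in\mathcal H(y,wy)$ which is a product of Demazure operators of $W_{y_0}$. Since $w\in W_{y_0}$, we have $aw\in\mathcal N$. By 2.3(c) and the induction hypothesis, $\tau(\mathcal X(y))\subset\tau(\mathcal N)$.

Now $\mathcal N$ is a matrix algebra over $\Lambda^{W_{y_0}}$, hence
$$\mathcal N=[\mathcal N,\mathcal N]+\Lambda^{W_{y_0}}\cdot1.$$
The trace $\tau$ vanishes on commutators, on $1$, and on elements of positive degree. So $\tau(\mathcal N)=0$. This completes the induction and proves Proposition 3.1.

**3.5.** We note a consequence.

(a) *Each $I_b$ is Verdier self-dual.*

Indeed, $K_C[d_C]$ is self-dual. So the dual of $I_b$ is some $I_{b'}$ with $\dim L_{b'}(C)=\dim L_b(C)$ for all $C$. By 3.1, $b'=b$.

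## 4. The null cone

**4.1.** Let $\Omega$ be as in 0.6. Throughout this section only faces meeting $\Omega$ are used. After intersecting $\Omega$ with a large $W$-stable ball, we may assume that it is compact.

The varieties $E_k=\bigsqcup_{F_0<\dots<F_k}E_{F_k}$ form a finite semi-simplicial variety over $N_\Omega$. Let $\mathcal K$ be the direct image on $V$ of its constant sheaf. In other words, $\mathcal K$ is the homotopy limit of the $K_F$.

**Proposition 4.2.** *The natural map $\mathbf C_{N_\Omega}\to\mathcal K$ is an isomorphism.*

**4.3.** Both sides vanish outside $N_\Omega$. Let $x\in N_\Omega$ and put $\mathcal B_F=\{gP_F;\ x\in gV_F\}$. By proper base change, $\mathcal K_x$ is the homotopy limit of the complexes $R\Gamma(\mathcal B_F,\mathbf C)$.

Let $\Delta$ be the space of pairs $(y,gP_y)$ with $y\in Y^+$, topologized as a quotient of $Y^+\times G/B$. Let $\Delta_x$ be its compact subspace defined by $y\in\Omega$ and $x\in gV_y$. We show:

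(a) *$\mathcal K_x\cong R\Gamma(\Delta_x,\mathbf C)$.*

Let $O_F\subset\Delta_x$ be the open set where the face of $y$ is $\ge F$. Pushing forward to the finite poset of faces identifies $R\Gamma(\Delta_x,\mathbf C)$ with the homotopy limit of the $R\Gamma(O_F,\mathbf C)$.

The maps $O_F\to\mathcal B_F$, $(y,gP_y)\mapsto gP_F$, are compatible as $F$ varies. Each is a homotopy equivalence, as one sees by moving $y$ along a segment to a fixed point of $F\cap\Omega$. This proves (a).

**4.4.** It remains to show that $\Delta_x$ has the cohomology of a point. Replacing $x$ by a $G$-translate, we may assume that $x\in V_{y_0}$ with $y_0\in\Omega\cap Y^+$.

For $w\in W$ let $D(w)$ be the set of simple roots $\alpha$ with $w\alpha<0$. Let $B_w\subset B$ be the standard unipotent subgroup acting simply transitively on the Schubert cell of $w$.

Each point of $\Delta$ is uniquely of the form $(y,uwP_y)$, with $w$ minimal in $wW_y$ and $u\in B_w$. Minimality means that $\alpha(y)>0$ for all $\alpha\in D(w)$. This partitions $\Delta_x$ into locally closed pieces $\Delta_{x,w}$. Their union over any lower set for the Bruhat order is closed.

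The piece $\Delta_{x,1}$ is compact, convex and nonempty. So it suffices to show:

(a) *If $w\ne1$, every fibre of $\Delta_{x,w}\to B_w$ has zero cohomology with compact support.*

Fix $u\in B_w$ and put
$$\Gamma=\{z\in\Omega;\ u^{-1}x\in V_z,\ (w\alpha)(z)\ge0\text{ for all simple }\alpha\notin D(w)\}.$$
The condition $u^{-1}x\in V_z$ says that $\psi(z)\ge1$ for every weight $\psi$ occurring in $u^{-1}x$. So $\Gamma$ is compact and convex. It contains $y_0$, because $y_0$ is dominant and $u\in P_{y_0}$.

The substitution $z=wy$ identifies the fibre over $u$ with $\Gamma-\Gamma'$, where
$$\Gamma'=\bigcup_{\alpha\in D(w)}\{z\in\Gamma;\ (w\alpha)(z)\le0\}.$$
As $w\ne1$, this is a nonempty union of compact convex sets, each containing $y_0$. Thus $\Gamma$ and $\Gamma'$ are both contractible. This proves (a), and with it Proposition 4.2.

**4.5.** We show:

(a) *Every composition factor of ${}^pH^s(\mathbf C_{N_\Omega})$ is some $I_b$, and $I_b$ occurs with multiplicity $\sum_k\dim H^k(L_b)_{s-k}$.*

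Proposition 4.2 gives a spectral sequence of perverse sheaves
$$\mathcal E_1^{k,j}=\bigoplus_{F_0<\dots<F_k}{}^pH^j(K_{F_k})\ \Longrightarrow\ {}^pH^{k+j}(\mathbf C_{N_\Omega}).$$
By spreading out and reduction [BBD, §6.1], it comes from a spectral sequence of mixed perverse sheaves over a finite field. The varieties $E_F$ are smooth and the maps $\pi_F$ are proper, so $\mathcal E_1^{k,j}$ is pure of weight $j$. Hence the spectral sequence degenerates at $\mathcal E_2$.

The terms of $\mathcal E_1$ are semisimple, and $\mathrm{Hom}(I_b,\mathcal E_1^{\bullet,j})$ is the degree $j$ part of the complex in 1.4. This proves (a).

## 5. Characters

**5.1.** Let $\mathcal L_b$ be the simple regular holonomic $\mathcal D_V$-module with de Rham complex $I_b$. We use [HTT] for the Riemann–Hilbert correspondence.

All modules below are equivariant for the connected group $G\times\mathbf C^*$, where $\mathbf C^*$ scales $V$. Their $G$-action and grading are therefore determined by the $\mathcal D_V$-module structure. In particular $h(-,U)$ is additive in exact sequences.

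**5.2.** Let $C$ be a chamber and let $\nu=\dim G/B$. We show:

(a) *The series $h(H^j\pi_{C+}\mathcal O_{E_C},U)$ have finite coefficients, and their alternating sum over $j$ is $(-1)^\nu X_C(U)$.*

Let $\delta=H^{n-\dim V_C}_{V_C}(S)$, a graded rational $B$-module. Its $T\times\mathbf C^*$-character is the product of the geometric series in 0.2. So its weight spaces are finite dimensional.

The direct image of $\mathcal O_{E_C}$ under the closed embedding $E_C\subset G/B\times V$ is the sheaf on $G/B$ associated with $\delta$. Its direct image on $V$ is computed by the relative de Rham complex, with $\Omega^p_{G/B}$ in degree $p-\nu$.

Tensor with $U$, take $G$-invariants and fix a degree $r$. We obtain a spectral sequence whose term in total degree $p+q-\nu$ is
$$H^q\big(\mathfrak n,\ {\textstyle\bigwedge^p}(\mathfrak g/\mathfrak b)^*\otimes\delta_r\otimes U\big)^T,$$
where $\mathfrak n$ is the nilradical of $\mathfrak b$.

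The $T$-invariant Lie algebra cochains form finite dimensional spaces, which gives the finiteness. In the Euler characteristic, $\bigwedge\mathfrak n^*$ and $\bigwedge(\mathfrak g/\mathfrak b)^*$ together contribute $\prod_{\alpha\in\Phi}(1-e^\alpha)$. This proves (a).

**5.3.** The de Rham complex of $\pi_{C+}\mathcal O_{E_C}$ is $K_C[d_C]$, and $d_C=\nu+\#\Psi_C$. By 2.4(b), every $I_b$ occurs in some $K_C$. So each $h(\mathcal L_b,U)$ has finite coefficients, and 5.2(a) becomes
$$\sum_b\sigma_{C,b}\,h(\mathcal L_b,U)=X_C(U).\tag{a}$$

## 6. Proofs

**6.1.** We begin with Theorem 0.7. The de Rham complex of $R\Gamma_{N_\Omega}(\mathcal O_V)$ is the Verdier dual of $\mathbf C_{N_\Omega}[n]$. Hence $H^i_{N_\Omega}(S)$ corresponds to the dual of ${}^pH^{n-i}(\mathbf C_{N_\Omega})$. The theorem now follows from 4.5(a) and 3.5(a).

**6.2.** Taking $\Omega=Y$ gives Theorem 0.5(a). The equations in 0.5(b) are 5.3(a). By Proposition 3.1 and 1.5, they have the unique solution
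$$h(\mathcal L_b,U)=\sum_Cz_{b,C}X_C(U).$$

**6.3.** By 0.1(a) and Theorem 0.5, the Hilbert series of $H^i_{\mathfrak m}(M(U))$ is
$$\sum_bm_{i,b}\,h(\mathcal L_b,U)=\sum_Cc_{i,C}X_C(U).$$

The $R$-module $M(U)$ is finitely generated and torsion free. If it is nonzero, it has dimension $d$, and it is Cohen–Macaulay exactly when these series vanish for all $i<d$. Their coefficients are non-negative, so this happens exactly when their sum vanishes. Theorem 0.3 is proved.
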